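\documentclass{amsart}
\usepackage{amssymb}

\title{The Crystal Commutor and Jeu de Taquin in All Kac--Moody Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\g{\mathfrak{g}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\begin{abstract}
We prove Lenart's conjecture that van Leeuwen's jeu de taquin computes the crystal commutor of Henriques and Kamnitzer for every semisimple Lie algebra. More generally, we extend the jeu de taquin to every Kac--Moody algebra, symmetrizable or not, and show that it realizes a coboundary structure on the category of highest weight crystals. We also prove that this category has no other coboundary structure.
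\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a Kac--Moody algebra, and let $\g$-{\tt Crystals} be the monoidal category of direct sums of highest weight crystals. Exchanging the entries of a pair does not give an isomorphism $A\otimes B\to B\otimes A$, so such an isomorphism, called a \emph{commutor}, has to be constructed. For semisimple $\g$, Henriques and Kamnitzer \cite{HK}, following an idea of Berenstein, obtained one from Lusztig's involution and showed that it makes $\g$-{\tt Crystals} a \emph{coboundary category}. Kamnitzer and Tingley \cite{KT} expressed it through Kashiwara's involution, which defines it for every symmetrizable $\g$. Savage \cite{Sav} then proved the coboundary property in that generality by means of quiver varieties.

Earlier, van Leeuwen \cite{vL} had defined a \emph{jeu de taquin} for semisimple $\g$, both by local moves on minuscule and quasi-minuscule crystals and by a rule for piecewise linear paths. Lenart \cite[Theorem 4.4]{Len} proved that the minuscule moves compute the commutor. This leaves out the types $E_8$, $F_4$, and $G_2$, and he conjectured that the result extends to the quasi-minuscule moves \cite[Conjecture 4.6]{Len}. Westbury \cite{Wes} developed local rules in an arbitrary coboundary category. In its discussion of continuous crystals, the arXiv version of his paper states without proof that van Leeuwen's piecewise linear rule gives the local rules of the commutor defined by Lusztig's involution. We know of no proof beyond the minuscule case.

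In this paper, we remove the restrictions on both the crystals and the Lie algebra. For an arbitrary generalized Cartan matrix, we prove the following (Theorem \ref{main} and Corollaries \ref{moves} and \ref{conj}).
\begin{itemize}
\item The jeu de taquin is well defined on paths with velocities in the Tits cone, and it gives a coboundary structure on $\g$-{\tt Crystals}. This structure can be computed from any embeddings of the two crystals into tensor products of highest weight crystals.
\item It is the only commutor which is natural and satisfies the cactus relation.
\item It is the commutor of Henriques and Kamnitzer for semisimple $\g$, and that of Kamnitzer and Tingley for symmetrizable $\g$. Lenart's conjecture holds.
\end{itemize}
In the nonsymmetrizable case, even the existence of a coboundary structure appears to be new.

The main step is formula (\ref{formula}), which expresses every entry of a growth diagram as the highest weight of a subpath of one fixed path. It is modelled on the classical description of evacuation by growth diagrams \cite[Appendix 1]{Sta}. As in \cite{Len}, the base case rests on a multiplicity one statement; we apply it to extremal weights of arbitrary crystals instead of to minuscule crystals.

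\section{Background on Paths and Crystals}

This section fixes the notation and collects the facts about the path model that we use.

\subsection{Root systems}\label{roots}

Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite. We fix a weight lattice $\Lambda$, linearly independent simple roots $\alpha_i\in\Lambda$, simple coroots $\alpha_i^\vee$ with $\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$, and fundamental weights $\Lambda_i\in\Lambda$. The Weyl group $W$, with simple reflections $s_i$, acts on $V:=\Lambda\otimes\Q$. Let $V^+$ be the closed dominant chamber, and put $\Lambda^+:=\Lambda\cap V^+$.

The \emph{Tits cone} $X:=WV^+$ is convex, and the orbit of $x\in X$ meets $V^+$ in a single point $\dom(x)$; see \cite[Section 3.12]{Kac}. For semisimple $\g$ we have $X=V$. For $x\in X$, the set $\Inv(x)$ of positive real coroots which are negative on $x$ is finite, and we write $\ell(x)$ for its size. If $\langle x,\alpha_i^\vee\rangle<0$, then $\ell(s_ix)=\ell(x)-1$. Induction on $\ell(x)$ shows that the conditions
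\begin{equation}\label{chamber}
\langle y,\beta^\vee\rangle\le 0\ \text{ for }\beta^\vee\in\Inv(x),\qquad
\langle y,\beta^\vee\rangle\ge 0\ \text{ for all other positive real }\beta^\vee
\end{equation}
define a chamber $uV^+$ containing $x$. For a point of a polytope in $X$, the set $\Inv$ is contained in the union of those of the vertices. So finitely many chambers cover the polytope, and $\dom$ is piecewise linear on it.

\subsection{Paths}

All intervals below consist of rational numbers. A \emph{path} of \emph{duration} $T$ is a piecewise linear map $\eta:[0,T]\to V$ with $\eta(0)=0$, all of whose velocities lie in $X$. Its weight is $\wt(\eta):=\eta(T)$, and $\eta^t$ is its restriction to $[0,t]$. Concatenation, which adds durations, is denoted by $*$. We write $\pi_x$ for the straight path of weight $x\in X$; its duration is $1$ unless the context prescribes another one. A path is \emph{dominant} if it lies in $V^+$, and \emph{$\kappa$-dominant} if $\kappa+\eta$ lies in $V^+$.

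Put $\varepsilon_i(\eta):=-\min_u\langle\eta(u),\alpha_i^\vee\rangle$ and $\varphi_i(\eta):=\varepsilon_i(\eta)+\langle\wt(\eta),\alpha_i^\vee\rangle$. The \emph{root operators} are
\begin{align*}
(e_i^x\eta)(t)&:=\eta(t)+\max\Bigl\{0,\;x-\varepsilon_i(\eta)-\min_{u\le t}\langle\eta(u),\alpha_i^\vee\rangle\Bigr\}\,\alpha_i
&&\text{for }0\le x\le\varepsilon_i(\eta),\\
(f_i^x\eta)(t)&:=\eta(t)-\min\Bigl\{x,\;\varepsilon_i(\eta)+\min_{u\ge t}\langle\eta(u),\alpha_i^\vee\rangle\Bigr\}\,\alpha_i
&&\text{for }0\le x\le\varphi_i(\eta).
\end{align*}
For $x=1$ they are Littelmann's operators $e_i$ and $f_i$ \cite{Lit}; for general $x$ see \cite{BBO2}. They reflect some pieces of a path by $s_i$ and commute with reparametrization. They are additive in $x$, and $e_i^x$ is inverse to $f_i^x$. They are compatible with \emph{scaling}, that is, $f_i^{Nx}(N\eta)=Nf_i^x\eta$. Finally, we have the \emph{tensor product rule}
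\begin{equation}\label{tensor}
\begin{gathered}
\varepsilon_i(\eta*\zeta)=\max\{\varepsilon_i(\eta),\,\varepsilon_i(\zeta)-\langle\wt(\eta),\alpha_i^\vee\rangle\},\\
f_i^x(\eta*\zeta)=f_i^y\eta*f_i^{x-y}\zeta,\qquad y=\min\{x,\,\max\{0,\varphi_i(\eta)-\varepsilon_i(\zeta)\}\}.
\end{gathered}
\end{equation}

For a dominant path $d$ with weight in $\Lambda^+$, let $B(d)$ be the set of paths $Fd$, where $F$ is a monomial in the operators $f_i$. The length of $F$ is determined by $Fd$ and is called its \emph{depth}.

\begin{proposition}\label{litt}
Let $d$ and $d'$ be dominant paths of the same weight $\lambda\in\Lambda^+$. The functions $\varepsilon_i$ take integer values on $B(d)$, and $e_i\eta\in B(d)$ whenever $\eta\in B(d)$ and $\varepsilon_i(\eta)>0$. The map $Fd\mapsto Fd'$ is a well-defined isomorphism of crystals $B(d)\to B(d')$.
\end{proposition}

For symmetrizable matrices this is Littelmann's theorem \cite[Section 7]{Lit}. The general case is also known (see \cite{Jos}). We include a reduction to rank two, in the style of \cite{Ste2}.

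\begin{proof}
Let $F$ be a monomial of length $n$ which is defined on $d$. We prove the following by induction on $n$, for all $j\in I$.
\begin{enumerate}
\item[(a)] $F$ is defined on $d'$, and $\varepsilon_j(Fd)=\varepsilon_j(Fd')\in\Z$.
\item[(b)] If this number is positive, then $Fd=f_jF'd$ and $Fd'=f_jF'd'$ for some monomial $F'$ of length $n-1$.
\end{enumerate}
The case $n=0$ is clear, so let $F=f_iF_0$. Repeated use of (b) gives $F_0d=F_2F_1d$ and $F_0d'=F_2F_1d'$, where $F_2$ involves only $f_i$ and $f_j$, and where $\varepsilon_i$ and $\varepsilon_j$ vanish on $F_1d$ and $F_1d'$. These last two paths have the same integral weight and are dominant for the subsystem indexed by $\{i,j\}$. That subsystem is symmetrizable, and Littelmann's theorem for it gives (a) and (b).

Now suppose that $Fd=f_jF''d$. Then (b) gives $F'd=F''d$. By induction on the length we have $F'd'=F''d'$, so $Fd'=f_jF''d'$. Hence the map is well defined, and it is bijective by symmetry.
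\end{proof}

We write $B_\lambda$ for any of the crystals $B(d)$ with $\wt(d)=\lambda$, and $b_\lambda$ for its unique dominant path. For symmetrizable $\g$, this is the crystal of the irreducible module of highest weight $\lambda$ \cite{Kas3}. By (\ref{tensor}), the set $B(d_1)*\cdots*B(d_n)$ is the tensor product of the crystals $B(d_k)$. Its weights are bounded above, so each element can be raised to a dominant path $d$, and then its component is $B(d)$.

We need two equivalence relations. We write $\eta\sim\zeta$ if a composite of operators $e_i^x$, $f_i^x$ takes $\eta$ to $\zeta$. We write $\eta\equiv\zeta$ if $\wt(\eta)=\wt(\zeta)$ and exactly the same composites are defined on $\eta$ and on $\zeta$.

\begin{lemma}\label{basic}
{\rm (1)} If $\eta\sim\zeta$ and both paths are cut at the same times, then corresponding pieces are related by $\sim$.

{\rm (2)} The $\sim$-class of $\eta$ contains exactly one dominant path $P\eta$. We have $P(\eta^t)=(P\eta)^t$, and $N\eta\in B(NP\eta)$ for all sufficiently divisible positive integers $N$. We put $\hw(\eta):=\wt(P\eta)$.

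{\rm (3)} The relation $\equiv$ is compatible with concatenation, and it preserves $\varepsilon_i$ and $\hw$. Dominant paths of the same weight are related by $\equiv$.

{\rm (4)} If $d$ is dominant of weight $\hw(\eta)$, then there is a unique path $\zeta\sim d$ with $\zeta\equiv\eta$.
\end{lemma}

\begin{proof}
Part (1) follows from (\ref{tensor}).

For (2), a suitable multiple $N\eta$ is a concatenation of straight paths $\pi_x$ with $x\in\Lambda\cap X$. Each of these lies in $B(\pi_{\dom(x)})$, so $N\eta$ can be raised to a dominant path. Conversely, let $\eta\sim d$ with $d$ dominant. After scaling, the operators joining them have integer exponents, so $N\eta\in B(Nd)$ by Proposition \ref{litt}. If $\eta$ is dominant too, this forces $\eta=d$. The claim about $\eta^t$ follows from (1).

In (3), the first claim follows from (\ref{tensor}). The number $\varepsilon_i(\eta)$ is the largest $x$ for which $e_i^x\eta$ is defined. So if $\zeta\equiv\eta$, a composite which makes $\eta$ dominant also makes $\zeta$ dominant, and $\hw(\zeta)=\hw(\eta)$. The last claim is Proposition \ref{litt}, after scaling.

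For (4), choose a composite $E$ with $E\eta=P\eta$. Then $\zeta=E^{-1}d$ is the only solution.
\end{proof}

In particular, the isomorphisms of Proposition \ref{litt} match the paths related by $\equiv$. The operator $P$ is the generalized Pitman transform of \cite{BBO1} when $W$ is finite.

\subsection{Commutors}

The objects of $\g$-{\tt Crystals} are the direct sums of crystals isomorphic to some $B_\lambda$. A morphism maps each component isomorphically onto a component. We write $\max B$ for the set of highest weight elements of $B$. A \emph{coboundary structure} is a family of isomorphisms $\sigma_{A,B}:A\otimes B\to B\otimes A$ such that:
\begin{enumerate}
\item[(C1)] $\sigma_{A,B}$ is natural in $A$ and $B$;
\item[(C2)] $\sigma_{B,A}\circ\sigma_{A,B}=1$;
\item[(C3)] $\sigma_{A,C\otimes B}\circ(1\otimes\sigma_{B,C})=\sigma_{B\otimes A,C}\circ(\sigma_{A,B}\otimes1)$ (the \emph{cactus relation}).
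\end{enumerate}
In the presence of (C1), the cactus relation is equivalent to
\begin{equation}\label{cactus}
(\sigma_{B,C}\otimes1)\circ\sigma_{A,B\otimes C}=\sigma_{B\otimes A,C}\circ(\sigma_{A,B}\otimes1).
\end{equation}
Since $B_\lambda$ has no nontrivial automorphism, a family satisfying (C1) amounts to a collection of weight-preserving bijections $\max B_\lambda\otimes B_\mu\to\max B_\mu\otimes B_\lambda$. For semisimple $\g$, the commutor of Henriques and Kamnitzer satisfies (C1)--(C3) \cite{HK}.

Now let $\g$ be symmetrizable, and let $B_\infty$ be the crystal of the Verma module, with highest element $u_\infty$ and Kashiwara involution $b\mapsto b^*$. There are injections $\iota:B_\mu\to B_\infty$, $Fb_\mu\mapsto Fu_\infty$, with $\varphi_i(p)=\varphi_i(\iota p)+\langle\mu,\alpha_i^\vee\rangle$ \cite{Kas2}. The commutor of Kamnitzer and Tingley \cite{KT} is defined on highest weight elements by
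\begin{equation}\label{star}
b_\lambda\otimes p\mapsto b_\mu\otimes p',\qquad \iota(p')=\iota(p)^*.
\end{equation}
We will use Kashiwara's embedding theorem \cite[Theorem 2.2.1]{Kas1} in the following form. Let the operators $f_j$ act on pairs $(b,k)\in B_\infty\times\Z_{\ge0}$ by $f_j(b,k)=(f_jb,k)$, except that $f_i(b,k)=(b,k+1)$ when $\varphi_i(b)\le k$. Then, for every monomial $F$,
\begin{equation}\label{kash}
F(u_\infty,0)=(b,k)\quad\Longrightarrow\quad (Fu_\infty)^*=f_i^k(b^*).
\end{equation}

\section{Jeu de Taquin in the Tits Cone}

In this section, we extend van Leeuwen's construction to all Cartan matrices and prove a closed formula for it.

Let $G:[0,S]\times[0,T]\to V^+$ be piecewise linear, and assume that its \emph{rows} $G(s,\cdot)$ and its \emph{columns} $G(\cdot,t)$ have velocities in $X$. A \emph{cell} of $G$ is a rectangle $[s_0,s_1]\times[t_0,t_1]$ such that $G$ is affine on the sides $s=s_0$ and $t=t_1$. Following \cite[Rule 5.1]{vL}, we call $G$ a \emph{growth diagram} if on every cell
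\begin{equation}\label{rule}
G(s,t)=\dom\bigl(G(s_0,t)+G(s,t_1)-G(s_0,t_1)\bigr).
\end{equation}
The \emph{input} $(\kappa,a,p)$ and the \emph{output} $(a',p')$ of $G$ are given by $\kappa=G(0,0)$ and
\begin{align*}
G(0,t)&=\kappa+a(t), & G(s,T)&=\kappa+a(T)+p(s),\\
G(s,0)&=\kappa+a'(s), & G(S,t)&=\kappa+a'(S)+p'(t).
\end{align*}
Any triple with $\pi_\kappa*a*p$ dominant is allowed as an input. For semisimple $\g$, the existence, uniqueness, and symmetry of growth diagrams are due to van Leeuwen \cite[Section 5]{vL}.

We begin by showing that root operators fold a straight segment into the dominant chamber.

\begin{lemma}\label{fold}
Let $x\in V^+$ and $v\in X$.

{\rm (1)} We have $P(\pi_x*\pi_v)=\pi_x*\zeta$, where $\zeta(s)=\dom(x+sv)-x$. The path $\zeta$ consists of a piece with velocity $v$, possibly empty, followed by pieces with velocities $v'$ such that $\ell(v')<\ell(v)$.

{\rm (2)} Assume that $x+v\in V^+$, and let $\zeta(t)=\dom(v+tx)-\dom(v)$ for $t\in[0,1]$. Then $\pi_x*p\sim\zeta*p$ for every $(x+v)$-dominant path $p$.
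\end{lemma}

\begin{proof}
(1) Consider a continuous map $\gamma$ on $[0,1]$ which equals $\dom(x+sv)$ for $s\le s_0$ and $u(x+sv)$ for $s\ge s_0$, where $u\in W$ and $s_0$ is as large as possible. We start with $u=1$. If $s_0<1$, there is an $i$ with $\langle\gamma(s_0),\alpha_i^\vee\rangle=0$ and $\langle uv,\alpha_i^\vee\rangle<0$. Applied to $\pi_x*(\gamma-x)$, the maximal power of $e_i$ reflects the part after $s_0$. This replaces $u$ by $s_iu$ and lowers $\ell(uv)$ by one. So the process stops, with $s_0=1$.

(2) Now let $\gamma$ equal $u(v+tx)$ for $t\le t_0$ and $\dom(v+tx)$ for $t\ge t_0$, with $t_0$ as small as possible. Again we start with $u=1$. If $t_0>0$, then for some $i$ the function $\langle\gamma,\alpha_i^\vee\rangle$ increases linearly on $[0,t_0]$ from $-c<0$ to $0$. It is nonnegative afterwards, also along the appended path $p$. Hence $f_i^c$, applied to $(\gamma-\gamma(0))*p$, reflects the part before $t_0$ and keeps all later velocities. This replaces $u$ by $s_iu$ and lowers $\ell(uv)$ by one. So the process stops, with $t_0=0$.
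\end{proof}

The next lemma is the key to the closed formula.

\begin{lemma}\label{key}
Let $\kappa\in V^+$ and $h\in X$ satisfy $\kappa+h\in V^+$, and put $\omega:=\dom(h)$. Every $\sim$-class of highest weight $\kappa$ contains a path $m$ such that $\pi_\omega*m$ is dominant of weight $\kappa+h$. Every such $m$ satisfies:
\begin{enumerate}
\item $\hw(\pi_{t\omega}*m)=\kappa+th$ for $0\le t\le1$;
\item $\hw(m*p)=\hw(\pi_\kappa*p)$ for every $(\kappa+h)$-dominant path $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m_0(t):=\dom(h+t\kappa)-\omega$. Then $\pi_\omega*m_0$ is dominant of weight $\kappa+h$. By Lemma \ref{fold} (2), we have $m_0\sim\pi_\kappa$, and $m_0$ satisfies (2). Write $h=w\omega$ and $y:=w^{-1}\kappa$. Since $\dom(h+t\kappa)=\dom(\omega+ty)$, Lemma \ref{fold} (1) gives $\pi_\omega*m_0\sim\pi_\omega*\pi_y$. Removing an initial piece, we get $\pi_{t\omega}*m_0\sim\pi_{t\omega}*\pi_y$. The highest weight of the latter path is $\dom(t\omega+y)=\kappa+th$. So $m_0$ satisfies (1).

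All these properties are invariant under $\equiv$. By Lemma \ref{basic} (4), it remains to show that $m_0$ is the only path $m\sim\pi_\kappa$ with $\pi_\omega*m$ dominant of weight $\kappa+h$. Given a second one, we may assume after scaling that $\kappa,\omega\in\Lambda^+$ and that both lie in $B(\pi_\kappa)$. So it suffices to show that $B_{\kappa+h}$ occurs at most once in $B_\omega\otimes B_\kappa$. The character of $B_\nu$ is $e^\nu$ plus lower terms, so multiplicities are determined by characters. Hence we may count in $B_\kappa\otimes B_\omega$ instead. There the multiplicity is at most the number of elements of weight $h$ in $B_\omega$. This number is $1$, since reversing strings shows that characters are $W$-invariant.
\end{proof}

For a path $g$ of duration $T$, let $g_t$ denote its final piece of duration $t$.

\begin{lemma}\label{dual}
Let $a$ be a $\kappa$-dominant path of duration $T$. There is a dominant path $g*m$, with $g$ of duration $T$ and $m\sim\pi_\kappa$, such that:
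\begin{enumerate}
\item $\hw(g_t*m)=\kappa+a(t)$ for $0\le t\le T$;
\item if $a$ has constant velocity $h$ on $[t_0,t_1]$, then the piece of $g$ between the times $T-t_1$ and $T-t_0$ is related by $\sim$ to the straight path with velocity $\dom(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of maximal straight pieces of $a$, starting with $m=\pi_\kappa$ for $T=0$. Let $a=\bar a*\pi_h$, where $\pi_h$ is the last such piece, and let $\bar g*\bar m$ be the path for $\bar a$. Put $\omega:=\dom(h)$. By Lemma \ref{key}, there is a path $g'*m\sim\bar g*\bar m$ such that $\pi_\omega*g'*m$ is dominant of weight $\kappa+a(T)$. Take $g:=\pi_\omega*g'$, where $\pi_\omega$ has the duration of $\pi_h$. Both claims follow from Lemma \ref{basic} (1) on the interval of $\bar a$. On the last interval, (1) is Lemma \ref{key} (1), and (2) is clear.
\end{proof}

\begin{theorem}\label{growth}
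Every input $(\kappa,a,p)$ belongs to a unique growth diagram. With $g$ and $m$ as in Lemma {\rm\ref{dual}}, this diagram is
\begin{equation}\label{formula}
G(s,t)=\hw(g_t*m*p^s).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: fillings.} If $a$ and $p$ are straight, with velocities $h$ and $v$, we may fill the rectangle by $\dom(\kappa+th+sv)$. We call this an \emph{elementary} filling. By Section \ref{roots}, it is defined and piecewise linear. Its rows have velocities in $Wh$ and its columns have velocities in $Wv$. General \emph{fillings} are defined recursively. We cut the rectangle in two along a row or a column, fill the part containing $(0,T)$, and then fill the other part, whose input is now known.

We show by induction on $n$ that a filling exists whenever all velocities $v$ of $p$ satisfy $\ell(v)\le n$. Cutting along rows, we may assume that $p$ is straight. We use a second induction, on the number of straight pieces of $a$. Cut off the last piece, and give its rectangle the elementary filling. If anything remains, Lemma \ref{fold} (1) shows that its input column is $p_1*p_2$, where $p_1$ has the velocity of $p$ and all velocities of $p_2$ have $\ell<n$. Cut along the row between them. The part with $p_1$ is filled by the second induction, and then the part with $p_2$ by the first.

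Call a filling \emph{adapted} if $a$ is straight on the $t$-interval of each of its elementary rectangles. We are free to prescribe the first cuts, so adapted fillings exist.

\smallskip
\emph{Step 2: every adapted filling $G$ equals $H(s,t):=\hw(g_t*m*p^s)$.} The two maps agree for $s=0$ by Lemma \ref{dual} (1). They agree for $t=T$ because $g*m*p$ is dominant. We go through the elementary rectangles in the order in which they were filled. Let $[s_0,s_1]\times[t_0,t_1]$ be one of them. By induction, $H=G$ on its sides $s=s_0$ and $t=t_1$, where the velocities are $h$ and $v$, say. Elementary fillings preserve the orbit of the velocity of a row. So $h$ is conjugate under $W$ to the velocity of $a$ on $[t_0,t_1]$. Put $\omega:=\dom(h)$.

Fix $t\in[t_0,t_1]$. By Lemma \ref{dual} (2) and Lemma \ref{basic}, we can write
\[
P(g_{t_1}*m*p^{s_1})=\pi_{(t_1-t)\omega}*r*q,
\]
where $q$ has duration $s_1-s_0$, and $r*q^{s-s_0}\sim g_t*m*p^s$ for $s_0\le s\le s_1$. Since $P$ commutes with taking initial pieces, $\pi_{(t_1-t)\omega}*r*q^{s-s_0}$ has weight $H(s,t_1)$. Hence $q$ is straight with velocity $v$. Moreover, $\hw(r)=H(s_0,t)=:x$, and $\pi_{(t_1-t)\omega}*r$ is dominant of weight $H(s_0,t_1)=x+(t_1-t)h$. Lemma \ref{key} (2) and Lemma \ref{fold} (1) now give
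\[
H(s,t)=\hw(r*q^{s-s_0})=\hw(\pi_x*\pi_{(s-s_0)v})=\dom(x+(s-s_0)v)=G(s,t).
\]

\smallskip
\emph{Step 3: conclusion.} By Step 2, all adapted fillings give the same map $G$. Let $R$ be a cell of $G$, and choose an adapted filling whose first cuts are along the sides of $R$. It restricts to a filling of $R$. The input of $R$ is straight, so all fillings of $R$ are adapted. By Step 2 for this input, they all equal the elementary one. Thus (\ref{rule}) holds on $R$, and $G$ is a growth diagram. Conversely, (\ref{rule}) forces any growth diagram with the given input to agree with $G$ on each elementary rectangle in turn.
\end{proof}

\begin{corollary}\label{props}
{\rm (1)} Let a rectangle be cut in two along a row or a column. A map on it is a growth diagram if and only if both restrictions are.

{\rm (2)} If $G$ is a growth diagram, then so is its transpose $(t,s)\mapsto G(s,t)$.

{\rm (3)} If $a$ is straight, then the output of $(\kappa,a,p)$ satisfies $\pi_\kappa*a'=P(\pi_\kappa*p)$.
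\end{corollary}

\begin{proof}
(1) A restriction of a growth diagram is a growth diagram by definition. For the converse, compare the given map with the growth diagram that has the same input, and apply uniqueness to the two parts in turn.

(2) By (1), we may assume that $G=\dom\circ L$ is elementary, with $L(s,t)=\kappa+th+sv$. Let $R=[s_0,s_1]\times[t_0,t_1]$ be such that $G$ is affine on the sides $t=t_0$ and $s=s_1$. Put $z:=L(s_1,t_0)$, and let $uV^+$ be the chamber that (\ref{chamber}) attaches to $z$.

Each of the two sides is mapped by $L$ into a single chamber. Indeed, $\dom$ agrees with an element of $W$ on an initial part of its image, and hence, being affine, on all of it. So the coroots in $\Inv(z)$ are nonpositive on the images of both sides. Next, suppose that a positive real coroot $\beta^\vee$ is negative somewhere on $L(R)$. Since $L$ is dominant for $s=0$ and for $t=T$, we have $\langle v,\beta^\vee\rangle<0<\langle h,\beta^\vee\rangle$. So the minimum of $\beta^\vee$ on $L(R)$ is attained at $z$, and $\beta^\vee\in\Inv(z)$.

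It follows that $L$ maps both sides into $uV^+$, so that $G=u^{-1}L$ on them. Therefore, on $R$,
\[
\dom\bigl(G(s,t_0)+G(s_1,t)-G(s_1,t_0)\bigr)=\dom(u^{-1}L(s,t))=G(s,t).
\]
This is (\ref{rule}) for the transpose.

(3) Here $g$ is straight, so $G(s,0)=\hw(m*p^s)=\hw(\pi_\kappa*p^s)$ by Lemma \ref{key} (2).
\end{proof}

\section{The Realization and the Uniqueness of the Commutor}

When $a*p$ is dominant, we write $J(a,p):=(a',p')$ for the output of the growth diagram with input $(0,a,p)$. The path $a'*p'$ is dominant and has the same weight as $a*p$.

\begin{proposition}\label{J}
Let $J(a,p)=(a',p')$.
\begin{enumerate}
\item We have $J(a',p')=(a,p)$, $a'=Pp$, and $a=Pp'$.
\item The $\equiv$-class of $p'$ depends only on $\wt(a)$ and on the $\equiv$-class of $p$.
\item If $p=f_i^ka'$ for some $k\ge0$, then $p'=f_i^ka$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first equality is Corollary \ref{props} (2). For $\kappa=0$ the path $m$ in (\ref{formula}) is constant, so $a'(s)=\hw(p^s)=(Pp)(s)$. The third equality follows from the first two.

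(2) By (\ref{formula}), we have $p'(t)=\hw(g_t*m*p)-\hw(p)$. So for fixed $a$, the path $p'$ depends only on the $\equiv$-class of $p$. Now let $\bar a$ be another dominant path of weight $\wt(a)$, and let $q\sim\bar a$ satisfy $q\equiv p'$. The previous observation, applied to $J(a',p')=(a,p)$, gives $J(a',q)=(\bar a,p)$. Hence $J(\bar a,p)=(a',q)$.

(3) We have $p'\sim a$ and $\wt(p')=\wt(a)-k\alpha_i$. By Lemma \ref{basic} (2), the only such path is $f_i^ka$.
\end{proof}

The following lemma will give the cactus relation.

\begin{lemma}\label{Lshape}
Let $a*p_1*p_2$ be dominant, and let $J(a,p_1)=(a_1,q_1)$. Then there are paths $r,q,a_2,r'$ such that
\[
J(a,p_1*p_2)=(a_1*r,\,q),\qquad J(a_1,r)=(a_2,r'),\qquad J(a_1*q_1,\,p_2)=(a_2,\,r'*q).
\]
\end{lemma}

\begin{proof}
Cut the diagram of $(a,p_1*p_2)$ along the row between $p_1$ and $p_2$. The first part is the diagram of $(a,p_1)$. The second has input $(\wt(a_1),q_1,p_2)$, and we call its output $(r,q)$. This gives the first equation, and the second one defines $a_2$ and $r'$. The last column of the diagram of $(a_1,r)$ is the first column of the second part. By Corollary \ref{props} (1), gluing the two gives the diagram of $(a_1*q_1,p_2)$.
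\end{proof}

We have not yet shown that $J$ respects integrality. Both this and the uniqueness of the commutor will follow from the next lemma, which imitates the embedding of Kashiwara \cite{Kas1}.

\begin{lemma}\label{split}
Let $p=Fb_\mu\in B_\mu$, where $F$ has length $n\ge1$ and the operator applied first is $f_i$. Put
\[
\xi:=2n\sum_{j\ne i}\Lambda_j,\qquad \mu'':=\langle\mu,\alpha_i^\vee\rangle\Lambda_i,\qquad \mu':=\mu+\xi-\mu''.
\]
Then
\[
p*\pi_\xi\equiv F(\pi_{\mu'}*\pi_{\mu''})=p_1*f_i^k\pi_{\mu''},
\]
where $k\ge1$ and $p_1\in B(\pi_{\mu'})$ has depth $n-k$. In this computation, every $f_j$ with $j\ne i$ acts on the first factor.
\end{lemma}

\begin{proof}
By (\ref{tensor}), we have $p*\pi_\xi=F(b_\mu*\pi_\xi)$, and $b_\mu*\pi_\xi\equiv\pi_{\mu'}*\pi_{\mu''}$. The first operator acts on $\pi_{\mu''}$, because $\langle\mu',\alpha_i^\vee\rangle=0$. Let $j\ne i$. After fewer than $n$ steps, the weight of the first factor is still positive on $\alpha_j^\vee$, so its $\varphi_j$ is positive. By induction, the second factor is of the form $f_i^l\pi_{\mu''}$, so its $\varepsilon_j$ is zero. Hence $f_j$ acts on the first factor.
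\end{proof}

\begin{proposition}\label{rec}
Let $a*p$ be dominant, with $\wt(a)\in\Lambda^+$ and $p\in B_\mu$, and let $J(a,p)=(a',p')$. Then $p'\in B(a)$. If $p\ne b_\mu$, then in the notation of Lemma {\rm\ref{split}}
\begin{equation}\label{recursion}
p'=f_i^kq_1,\qquad\text{where }J(a,p_1)=(\pi_{\mu'},q_1).
\end{equation}
\end{proposition}

\begin{proof}
If $p=b_\mu$, then $p'=a$ by Proposition \ref{J} (3). Let $p\ne b_\mu$. The same result gives $J(a'*p',\pi_\xi)=(\pi_\xi,a'*p')$. So, by Lemma \ref{Lshape}, the second entry of $J(a,p*\pi_\xi)$ is $p'$. By Proposition \ref{J} (2) and Lemma \ref{basic} (4), this is also the second entry of $J(a,p_1*f_i^k\pi_{\mu''})$. We compute the latter by Lemma \ref{Lshape} again. Proposition \ref{J} (3) gives
\[
J(\pi_{\mu'}*q_1,\,f_i^k\pi_{\mu''})=(\pi_{\mu''},\,f_i^k(\pi_{\mu'}*q_1))=(\pi_{\mu''},\,\pi_{\mu'}*f_i^kq_1),
\]
since $\varphi_i(\pi_{\mu'})=0$. This proves (\ref{recursion}), and $p'\in B(a)$ follows by induction on the depth of $p$.
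\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\g$ be any Kac--Moody algebra.
\begin{enumerate}
\item There is a coboundary structure $\sigma$ on $\g$-{\tt Crystals} with the following property. For all dominant paths $a,d$ with weights in $\Lambda^+$, and all $(a,p)\in\max B(a)\otimes B(d)$,
\[
\sigma_{B(a),B(d)}(a,p)=J(a,p).
\]
\item Every family of isomorphisms $A\otimes B\to B\otimes A$ which satisfies {\rm (C1)} and {\rm (C3)} is equal to $\sigma$.
\item If $\g$ is semisimple, then $\sigma$ is the commutor of Henriques and Kamnitzer. If $\g$ is symmetrizable, then $\sigma$ is given by {\rm (\ref{star})}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Propositions \ref{J} (1) and \ref{rec}, the map $J$ is a weight-preserving bijection from $\max B(a)\otimes B(d)$ to $\max B(d)\otimes B(a)$, whose inverse is also given by $J$. By Proposition \ref{J} (2), it commutes with the isomorphisms of Proposition \ref{litt}. So it defines a family $\sigma$ which satisfies (C1) and (C2) and is computed by $J$ in every path model.

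It suffices to check (\ref{cactus}) on a highest weight element $(a,p_1,p_2)$ of a product of three path crystals. In the notation of Lemma \ref{Lshape}, the two sides act by
\begin{align*}
(a,p_1,p_2)&\mapsto(a_1,r,q)\mapsto(a_2,r',q),\\
(a,p_1,p_2)&\mapsto(a_1,q_1,p_2)\mapsto(a_2,r',q).
\end{align*}

(2) Let $\bar\sigma$ be such a family, and fix $\lambda\in\Lambda^+$. If $b_\lambda\otimes z$ is a highest weight element of some $B_\lambda\otimes B$, let $z^\dagger\in B_\lambda$ be the last factor of its image under $\bar\sigma$. By naturality, $z^\dagger$ depends only on the $\equiv$-class of $z$. Equation (\ref{cactus}) shows that, for $z_1\in B_{\nu_1}$ and $z_2\in B_{\nu_2}$,
\begin{equation}\label{last}
(z_1\otimes z_2)^\dagger\ \text{ is the last factor of }\ \bar\sigma_{B_{\nu_1}\otimes B_\lambda,\,B_{\nu_2}}\bigl((b_{\nu_1}\otimes z_1^\dagger)\otimes z_2\bigr).
\end{equation}
Moreover, for every highest weight element of the form $y\otimes f_i^kb_\nu$, we have
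\begin{equation}\label{base}
\bar\sigma(y\otimes f_i^kb_\nu)=b_\nu\otimes f_i^ky.
\end{equation}
Indeed, the second factor lies in the component of $y$ by naturality, and it is determined there by its weight.

In particular, $b_\mu^\dagger=b_\lambda$. For $p\ne b_\mu$, we use the notation of Lemma \ref{split}. Applying (\ref{last}) and (\ref{base}) twice, and using $\varphi_i(b_{\mu'})=0$, we get
\[
p^\dagger=(p\otimes b_\xi)^\dagger=(p_1\otimes f_i^kb_{\mu''})^\dagger=f_i^k(p_1^\dagger).
\]
This is the recursion (\ref{recursion}). So $\bar\sigma=\sigma$ by induction on the depth of $p$.

(3) The first claim follows from (2). For the second, we again use induction on the depth of $p$, the case $p=b_\mu$ being clear. Compare the computation of $F(\pi_{\mu'}*\pi_{\mu''})$ in Lemma \ref{split} with that of $F(u_\infty,0)$ in (\ref{kash}). In both, $f_j$ acts on the first factor when $j\ne i$. The rules for $f_i$ agree as well, because $\iota$ preserves $\varphi_i$ on $B_{\mu'}$ and $\varepsilon_i(f_i^l\pi_{\mu''})=l$. Hence $F(u_\infty,0)=(\iota(p_1),k)$. By (\ref{kash}), induction, and (\ref{recursion}),
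\[
\iota(p)^*=f_i^k(\iota(p_1)^*)=f_i^k\iota(q_1)=\iota(p').\qedhere
\]
\end{proof}

We next return to the discrete setting of \cite{Len}. A \emph{local move} is a bijection
\begin{equation}\label{move}
\max B_\kappa\otimes B_{\omega'}\otimes B_\omega\to\max B_\kappa\otimes B_\omega\otimes B_{\omega'},\qquad(b_\kappa,h,v)\mapsto(b_\kappa,v',h').
\end{equation}
We picture it as a square with first row $h$, last column $v$, first column $v'$, and last row $h'$. Given a system of local moves, a highest weight element $(h_1,\dots,h_l,v_1,\dots,v_k)$ generates a $k\times l$ \emph{array} of such squares. Its first row is $(h_1,\dots,h_l)$ and its last column is $(v_1,\dots,v_k)$. In each square, $\kappa$ is the total weight from the origin to its initial corner. The output of the array is its first column followed by its last row.

\begin{corollary}\label{moves}
Let $\kappa,\omega',\omega\in\Lambda^+$ be arbitrary, and realize $A=B_\kappa$, $B=B_{\omega'}$, and $C=B_\omega$ by paths. The growth diagrams with inputs $(\kappa,h,v)$ define a local move {\rm (\ref{move})}, which equals $\sigma_{B,A\otimes C}\circ(\sigma_{A,B}\otimes1)$. For arbitrary embeddings
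\[
B_\lambda\hookrightarrow B_{\omega'_1}\otimes\cdots\otimes B_{\omega'_l},\qquad B_\mu\hookrightarrow B_{\omega_1}\otimes\cdots\otimes B_{\omega_k},
\]
the arrays of these moves compute $\sigma_{B_\lambda,B_\mu}$ on highest weight elements.
\end{corollary}

\begin{proof}
Let $(v',h')$ be the output of $(\kappa,h,v)$. Cutting the diagram of $(b_\kappa*h,v)$ along a column, we get $J(b_\kappa*h,v)=(b_\omega,q*h')$ and $J(b_\kappa,v')=(b_\omega,q)$. By Theorem \ref{main}, we have $q\in A$ and $h'\in B$, hence $v'\in C$, and the map is $(\sigma_{C,A}\otimes1)\circ\sigma_{A\otimes B,C}$. By Corollary \ref{props} (2), it is inverse to the same map with $B$ and $C$ exchanged, which gives the stated expression. For the last claim, cut the diagram of $J$ along the rows and columns that separate the tensor factors.
\end{proof}

Now let $\g$ be semisimple. A \emph{letter} is an element of $B_\omega=B(\pi_\omega)$, where $\omega$ is minuscule or quasi-minuscule; the latter means that $\omega$ is the dominant short root of a simple factor. A letter is determined in $B_\omega$ by its weight, except for the letters $\psi_i=\pi_{-\alpha_i/2}*\pi_{\alpha_i/2}$ in the quasi-minuscule case, where $\alpha_i$ is a short simple root of that factor. Every dominant weight is the weight of a highest weight word in these letters \cite{Ste1}.

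Van Leeuwen defines his local moves on letters case by case. We need only the following two properties, which are proved in \cite{vL} (see also \cite[Section 3]{Len}).
\begin{enumerate}
\item[(V1)] The moves preserve weights, and the inverse of a move is the move with $\omega$ and $\omega'$ exchanged.
\item[(V2)] In the array generated by a highest weight word, each column is obtained from the next one by raising operators.
\end{enumerate}
By (V1), the transpose of an array is an array. So each row is obtained from the previous one by lowering operators. The piecewise linear rule was introduced as a generalization of these moves, and the next result confirms their agreement without any case analysis.

\begin{proposition}\label{rigid}
Every system of local moves on letters which satisfies {\rm (V1)} and {\rm (V2)} coincides with that of Corollary {\rm\ref{moves}}.
\end{proposition}

\begin{proof}
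Let $M$ denote the map from inputs to outputs of arrays for the given system. Let $d$ be a highest weight word of weight $\kappa$, and let $h\in B_\omega$ be a $\kappa$-dominant letter. We first show that $M(d,h)=J(d,h)$.

By (V1) and (V2), we have $M(d,h)=(b_\omega,m)$ with $m\in B(d)$. By Theorem \ref{main}, this equals $J(d,\bar h)$ for a letter $\bar h\in B_\omega$ of the same weight as $h$. We may therefore assume that $h=\psi_i$ and $\bar h=\psi_j$, and we have to prove that $i=j$. Put $k:=\langle\kappa,\alpha_j^\vee\rangle$, which is at least $1$ because $\psi_j$ is $\kappa$-dominant. Choose a highest weight word $c$ with $\varphi_j(c)\ge k$, and put $p:=f_j^kc$. This word is $\kappa$-dominant, so $b_\omega*m*p$ is dominant.

The growth diagram of $(b_\omega,m*p)$ consists of that of $(b_\omega,m)$, whose output is $(d,\psi_j)$, followed by the diagram with input $(\kappa,\psi_j,p)$. Apply Corollary \ref{props} (3) to the two halves of $\psi_j$. Passing from $\kappa$ to $\kappa-\alpha_j/2$ raises $p$ to $f_j^{k-1}c$, and passing back to $\kappa$ changes nothing. Hence $P(m*p)=d*f_j^{k-1}c$.

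Now consider the array of $M$ for $(b_\omega,m*p)$. By (V1), the row between $m$ and $p$ is $\psi_i$. By (V2), the first column is $P(m*p)$. Comparing weights, we find that the last row has weight $-\alpha_j$. It is obtained from $\psi_i$ by lowering operators, so $\varphi_j(\psi_i)>0$. This forces $i=j$.

Finally, consider a move $(b_\kappa,h,v)\mapsto(b_\kappa,v',h')$ of the given system. Then $M(d*h,v)=(b_\omega,m*h')$, where $(b_\omega,m)=M(d,v')$. We have just shown that $M$ can be replaced by $J$ in both equations. Since $J$ is injective, they determine $h'$ and $v'$. The move of Corollary \ref{moves} satisfies the same equations, so the two moves agree.
\end{proof}

Combining Proposition \ref{rigid}, Corollary \ref{moves}, and Theorem \ref{main} (3), we obtain \cite[Conjecture 4.6]{Len}.

\begin{corollary}\label{conj}
Let $\g$ be semisimple, and embed $B_\lambda$ and $B_\mu$ into tensor products of minuscule and quasi-minuscule crystals. Then van Leeuwen's local moves compute the commutor of Henriques and Kamnitzer on $\max B_\lambda\otimes B_\mu$.
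\end{corollary}

\begin{remarks}
(1) Parts (1) and (3) of Theorem \ref{main} give a proof of Savage's theorem \cite{Sav} without quiver varieties. Kamnitzer and Tingley asked how Kashiwara's embedding is related to the cactus relation \cite[Question 1]{KT}. The proof of part (2) gives an answer: the cactus relation forces the recursion (\ref{recursion}), which corresponds to (\ref{kash}).

(2) Lenart's proof uses only (C1)--(C3). So the uniqueness of the coboundary structure is implicit in \cite{Len} for simple $\g$ not of type $E_8$, $F_4$, or $G_2$. Theorem \ref{main} (2) covers all types and does not assume (C2).

(3) The columns of a growth diagram can be computed without subdividing the rectangle. By Corollary \ref{props} (3), crossing a straight piece of $a$ amounts to moving the starting point of the column and applying raising operators until it is dominant again.

(4) Outside finite type, we have treated only paths with velocities in the Tits cone. These include all elements of all tensor products of the crystals $B(\pi_\omega)$. We make no claim about other paths.
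\end{remarks}

\begin{example}
Consider the affine type $A_1^{(1)}$, where there is no Lusztig involution on $B_\lambda$. We record a weight by its values on $\alpha_0^\vee$ and $\alpha_1^\vee$, so that $s_0(x,y)=(-x,y+2x)$ and $s_1(x,y)=(x+2y,-y)$. Let $\rho=\Lambda_0+\Lambda_1=(1,1)$. The crystal $B_\rho\otimes B_\rho$ has two highest weight elements of weight $2\rho-\alpha_0-\alpha_1$, so weights alone do not determine the commutor.

Take $a=\pi_\rho$ and $p=f_0f_1\pi_\rho$. The path $p$ has velocity $(-3,5)$ on $[0,\frac13]$ and $(3,-1)$ on $[\frac13,1]$. Rule (\ref{rule}) on the cell $[0,\frac13]\times[0,1]$ gives
\[
G(\tfrac13,t)=\dom(t-1,\,t+\tfrac53)=
\begin{cases}(\frac13+5t,\ \frac13-3t)&\text{if }t\le\frac19,\\[2pt](1-t,\ 3t-\frac13)&\text{if }t\ge\frac19.\end{cases}
\]
On the cell $[\frac13,1]\times[\frac19,1]$, the rule gives $G(1,t)=\dom(3-t,3t-1)$, and the column $t=\frac19$ has velocity $\rho$. No folding occurs in the remaining cell. Hence
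\[
G(1,t)=
\begin{cases}(1+5t,\ 1-3t)&\text{if }t\le\frac13,\\[2pt](3-t,\ 3t-1)&\text{if }t\ge\frac13.\end{cases}
\]
So $p'$ has velocity $(5,-3)$ on $[0,\frac13]$ and $(-1,3)$ on $[\frac13,1]$. We conclude that
\[
\sigma(b_\rho\otimes f_0f_1b_\rho)=b_\rho\otimes f_1f_0b_\rho,
\]
in agreement with $(f_0f_1u_\infty)^*=f_1f_0u_\infty$.
\end{example}

\end{document}
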